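# BOUNDED RANK SUBGROUPS OF COXETER GROUPS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kapovich–Schupp theorem on freeness and quasiconvexity of subgroups of bounded rank in Coxeter groups. One elementary inequality for word length yields both conclusions.

## 1. Introduction

When the relators of a group are long and overlap little, its subgroups with few generators tend to be free. Arzhantseva and Olshanskii [1] proved a result of this kind for generic presentations, by representing a subgroup by a labeled graph with as few edges as possible. Kapovich and Schupp [7] carried the method over to Coxeter groups, Artin groups and one-relator groups with torsion. This paper concerns their principal result, Theorem A of [7].

A group is *$k$-generated* if it has a generating set with at most $k$ elements. A finitely generated subgroup $H$ of a finitely generated group $G$ is *undistorted* if word length in $H$ is at most a constant multiple of word length in $G$. The Coxeter groups below have all $m_{ij}\ge 4$ and are therefore word-hyperbolic [5, Chapter 12]. In a word-hyperbolic group, a subgroup is *quasiconvex* if and only if it is finitely generated and undistorted [3, III.Γ.3.6]. We use quasiconvexity in this form.

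**Theorem A.** *Let $k\ge 1$ and let*

$$(\dagger)\qquad G=\langle a_1,\dots,a_n \mid a_i^2=1,\ (a_ia_j)^{m_{ij}}=1 \text{ for } i<j\rangle,$$

*where $3k+1\le m_{ij}\le\infty$ for all $i<j$. Let $H\le G$.*

1. *If $H$ is $k$-generated and torsion-free, then $H$ is free and quasiconvex.*
2. *If $H$ is $k$-generated and contains no conjugate of any $a_i$, then $H$ is quasiconvex.*
3. *If $H$ is generated by at most $(k+1)/2$ elements, then $H$ is quasiconvex.*

As usual, $m_{ij}=\infty$ means that the relation is omitted. In [7], part (3) also assumes that the finite $m_{ij}$ are even, which is not needed.

Haglund and Wise [6] have since shown that quasiconvex subgroups of word-hyperbolic Coxeter groups are separable. Hence all the subgroups in Theorem A are separable, which covers Theorem B of [7]. We do not treat the separate theorems of [7] on Artin groups and one-relator groups.

The original proof begins by finding a graph for $H$ with the so-called Relator Path Property. Freeness is then deduced from Greendlinger's lemma of small cancellation theory. Quasiconvexity depends on another paper, by Schupp [9], which enlarges the graph to a "2-completion" and uses small cancellation theory to show that every Dehn-reduced word for an element of $H$ can be read there.

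We keep the first step, but reduce it to counting edges. The moves on graphs used here come from Stallings [10] and from [1, 7]; see also the formulation of Carette and Weidmann [4, §§2–3]. The reduction of (3) to (2) is also taken from [7].

The main simplification comes after that step. We replace both Greendlinger's lemma and the 2-completion by Proposition 3.3, whose idea is as follows. Watch the distance from the identity rise and fall along a reduced word which does not contain nearly all of a relator. Each local maximum is the top of a relator polygon, say with $2m$ sides. The climb to it takes at least $m-1$ steps, and the following descent takes at most $m-3$. So the word moves away from the identity at a definite rate, and this gives freeness and undistortion together.

Estimates of this general kind can also be obtained from the structure theory of disc diagrams, as in the work of McCammond and Wise [8]. Our proof needs no diagrams. It rests on the textbook description of shortest coset representatives and on Lemma 3.1, a form of which appears in Xi's work on Lusztig's $a$-function [11]. We prove that lemma as well, and use no result of [7] or [9].

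## 2. Labeled graphs with fewest edges

**Convention 2.1.** Throughout, $k$ and $G$ are as in Theorem A. The letters $s,t,u$ denote elements of $A=\{a_1,\dots,a_n\}$, and $m_{st}$ is the exponent belonging to a pair $s\ne t$. We fix an integer $M\ge1$ which is at least as large as every finite $m_{st}$. We write $\ell(g)$ for the word length of $g\in G$ with respect to $A$.

A *labeled graph* $\Gamma$ is a finite connected graph whose unoriented edges are labeled by letters of $A$. Loops and multiple edges are allowed. The *rank* of $\Gamma$ is the rank $1-\chi(\Gamma)$ of its fundamental group. A word or path $p$ has a length $|p|$ and a *value* $\overline p\in G$, the product of its letters. A path is *reduced* if it never backtracks. It is *simple* if it has positive length, repeats no edge, and repeats no vertex except that its two ends may coincide.

For a vertex $v$, taking values defines a homomorphism $\phi:\pi_1(\Gamma,v)\to G$. We say that $\Gamma$ *represents* $H$ if the image of $\phi$ is conjugate to $H$. This does not depend on $v$. A $k$-generated subgroup is represented by a wedge of at most $k$ subdivided circles, so the following graph exists.

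**Definition 2.2.** A *minimal graph* for a $k$-generated subgroup $H$ is one with the fewest edges among all labeled graphs of rank at most $k$ that represent $H$.

**Lemma 2.3.** *Every simple path $p$ in a minimal graph $\Gamma$ satisfies*

$$|p|\le(2k-1)\,\ell(\overline p).$$

*In particular, $\overline p\neq1$.*

*Proof.* There is no vertex of degree one, since it could be deleted. As $\sum_v(\deg v-2)=-2\chi(\Gamma)\le 2k-2$, at most $2k-2$ vertices have degree greater than two. They cut $p$ into at most $2k-1$ segments whose inner vertices have degree two. Let $q$ be a longest segment.

Join the ends of $p$ by a new path of length $\ell(\overline p)$ and value $\overline p$. If $\overline p=1$, this means identifying the ends. The subgroup represented is unchanged, and the rank grows by at most one. Now $q$ is traversed exactly once by a closed path of value $1$, and the rest of that closed path provides a detour around $q$ with the same value. Deleting the edges and inner vertices of $q$ therefore keeps the graph connected, preserves the subgroup, and lowers the rank by one.

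By minimality, we have deleted no more edges than we added. Thus $\ell(\overline p)\ge|q|\ge|p|/(2k-1)$. $\square$

## 3. Word length and Coxeter groups

Let $X$ be the Cayley graph of $G$, in which $g$ and $gs$ are joined by one edge labeled $s$. All relators have even length, so $\ell(gs)=\ell(g)\pm1$. A path in $X$ *ascends* if $\ell$ increases at every step, and *descends* if $\ell$ decreases at every step.

We need one standard fact [2, §2.4]. For $s\ne t$, the subgroup $\langle s,t\rangle$ is dihedral of order $2m_{st}$, and each of its left cosets contains an element $b$ such that

$$\ell(bz)=\ell(b)+\ell_{st}(z)\qquad\text{for all }z\in\langle s,t\rangle,$$

where $\ell_{st}$ is word length with respect to $\{s,t\}$.

If $m_{st}<\infty$, the coset with its $s$- and $t$-edges is a cycle of length $2m_{st}$, which we call a *face*. The *height* of a vertex $x$ in this face is $\ell(x)-\ell(b)$. The face consists of two ascending paths from $b$ to the opposite vertex, its *top*, which has height $m_{st}$. If $m_{st}=\infty$, the coset consists of two rays ascending from $b$. Consequently, *if two different edges descend from $x$, then they lie in a face whose top is $x$.*

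**Lemma 3.1.** *If $x$ has height at least two in a face $R$, then every edge descending from $x$ lies in $R$. Hence a descending path of length less than $h$ which starts at height $h$ in $R$ lies in $R$.*

*Proof.* Take a counterexample $(x,R)$ to the first statement with $\ell(x)$ least. Name the labels $s,t$ of $R$ so that the path $x,\ xs,\ xst$ descends. An edge with a third label $u$ also descends from $x$, so $x$ is the top of a face $Q$ with labels $s,u$. Then $xs$ has height $m_{su}-1\ge2$ in $Q$, and the $t$-edge descending from $xs$ is not in $Q$. So $(xs,Q)$ is a smaller counterexample, a contradiction. The second statement follows by applying the first at each step. $\square$

The following term is from [7].

**Definition 3.2.** A word in $A$ is *weakly Dehn-reduced* if it has no subword $ss$ and, whenever $m_{st}<\infty$, no alternating subword $sts\cdots$ of length $2m_{st}-3$.

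**Proposition 3.3.** *If $w$ is weakly Dehn-reduced, then $|w|\le M\,\ell(\overline w)$.*

*Proof.* The path in $X$ which starts at $1$ and reads $w$ is reduced. Write it as

$$U_1D_1\cdots U_rD_rU_{r+1}\qquad(r\ge0),$$

where the $U_j$ ascend, the $D_j$ descend, and only $U_{r+1}$ may be empty. Two different edges descend from the vertex between $U_j$ and $D_j$. So this vertex is the top of a face $R_j$, say with $2m_j$ sides.

**Claim.** For $1\le j\le r$ we have $|U_j|\ge m_j-1$ and $|D_j|\le m_j-3$.

The first inequality implies the second. Indeed, suppose that $|U_j|\ge m_j-1$ and $|D_j|\ge m_j-2$. By Lemma 3.1, the last $m_j-1$ edges of $U_j$ and the first $m_j-2$ edges of $D_j$ lie in $R_j$. Together they spell a forbidden alternating subword of length $2m_j-3$.

We prove the first inequality by induction. Since $U_1$ ascends from $1$ to the top of $R_1$, we have $|U_1|\ge m_1$. Let $j>1$, and let $x$ be the vertex between $D_{j-1}$ and $U_j$. By induction $|D_{j-1}|\le m_{j-1}-3$. So, by Lemma 3.1, $D_{j-1}$ lies in $R_{j-1}$ and $x$ has height at least three there.

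Suppose that $|U_j|\le m_j-2$. Then in the same way $U_j$ lies in $R_j$, and $x$ has height at least two in $R_j$. Descend two edges from $x$ in $R_j$. By Lemma 3.1 both edges also lie in $R_{j-1}$. Two consecutive edges determine a face, so $R_j=R_{j-1}$. But at a vertex of positive height at most one edge of the face ascends. Thus the path backtracks at $x$, and this contradiction proves the Claim.

Put $\delta_j=|U_j|-|D_j|$. By the Claim $\delta_j\ge2$, and so

$$|U_j|+|D_j|=\delta_j+2|D_j|\le(1+|D_j|)\,\delta_j\le M\delta_j .$$

Summing gives $|w|\le M(\delta_1+\dots+\delta_r+|U_{r+1}|)=M\,\ell(\overline w)$. $\square$

## 4. The main result

The next statement corresponds to Proposition 4.3 of [7].

**Proposition 4.1.** *Let $H\le G$ be $k$-generated and contain no conjugate of any $a_i$. Let $\Gamma$ be a minimal graph for $H$.*

*(a) The label of a reduced path in $\Gamma$ has no subword $ss$.*

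*(b) Suppose that $m=m_{st}<\infty$ and that a path $p$ in $\Gamma$ reads the alternating word $sts\cdots$ of length $2m-3$. Then $H$ has torsion, and some path of length three in $\Gamma$ has the same ends and the same value as $p$.*

*Proof.* No edge is a loop, since a loop would give a conjugate of a generator in $H$. Two edges at a vertex with the same label would therefore form a simple path of value $1$, contrary to Lemma 2.3. This proves (a). It also shows that the edges labeled $s$ or $t$ form disjoint arcs and cycles, along which the labels alternate.

In (b) we have $\ell(\overline p)\le3$, while $|p|=2m-3>3(2k-1)$. By Lemma 2.3, the reduced path $p$ is not simple. So it runs around one of these cycles, say $C$. One circuit of $C$ has as its value a power of $st$, which is nontrivial by Lemma 2.3. Hence $H$ has torsion.

Rotation of $C$ through $2m$ steps preserves labels. Form a quotient of $\Gamma$ by identifying the vertices, and the edges, of $C$ that lie in the same orbit of this rotation. Then $C$ becomes a cycle of length $\gcd(|C|,2m)$. Equally many vertices and edges are lost, so the rank is unchanged. The subgroup is also unchanged, because identified vertices were already joined by paths of value $1$. By minimality no edges are lost, so $|C|$ divides $2m$.

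Continuing $p$ for three more steps around $C$ now gives a closed path labeled $(st)^m$. Those three steps, reversed, form the required path. $\square$

*Proof of Theorem A.* We first prove (1) and (2) together. In both cases $H$ is $k$-generated and contains no conjugate of any $a_i$. Let $\Gamma$ be a minimal graph for $H$ and let $v$ be a vertex. Freeness and undistortion are invariant under conjugation, so we may assume that $H$ is the image of $\phi:\pi_1(\Gamma,v)\to G$.

A maximal tree of $\Gamma$ gives a basis of $\pi_1(\Gamma,v)$ and hence a finite generating set of $H$. Let $\ell_H$ be the corresponding word length. Every closed path $p$ at $v$ satisfies $\ell_H(\overline p)\le|p|$.

Given $h\in H$, choose a shortest closed path $p$ at $v$ with value $h$. It is reduced, and it cannot be shortened by Proposition 4.1(b). Since $2m_{st}-3>3$ for all $s\ne t$, Proposition 4.1 shows that its label is weakly Dehn-reduced. By Proposition 3.3,

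$$\ell_H(h)\le|p|\le M\,\ell(h).$$

Thus $H$ is undistorted, and so quasiconvex.

If $H$ is torsion-free, Proposition 4.1 shows that the label of *every* reduced path $p$ in $\Gamma$ is weakly Dehn-reduced. When $p$ is nonempty, Proposition 3.3 gives $\overline p\ne1$. So $\phi$ is injective, and $H\cong\pi_1(\Gamma,v)$ is free. This proves (1) and (2).

For (3), let $H$ be generated by $d$ elements, where $1\le d\le(k+1)/2$. All relators in $(\dagger)$ have even length, whatever the parity of the $m_{ij}$. So the elements $h\in H$ with $\ell(h)$ even form a subgroup $H_0$ of index at most two, which contains no conjugate of any $a_i$. By Schreier's formula, $H_0$ is generated by at most $2d-1\le k$ elements. It is undistorted by (2). Since it has finite index in $H$, the subgroup $H$ is also undistorted, and hence quasiconvex. $\square$
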